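\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[The pentagram limit point from three triangles]{The limit point of the pentagram map from three triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The iterates of a convex polygon under the pentagram map shrink to a point, and M. Glick showed that the coordinates of this point lie in an extension of degree at most three of the field generated by the coordinates of the vertices. We give a short proof that uses only barycentric coordinates in three triangles. The same identities also prove R. Schwartz's theorem that the limit point exists.
\end{abstract}

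\maketitle

\section{Introduction}
The shortest diagonals of a convex polygon cut out a smaller polygon, and the pentagram map $T$ passes from the first to the second. To fix notation, let $A$ be a convex polygon with vertices $A_1,\ldots,A_n$, no three collinear, where $n\geq 5$ and indices are read modulo $n$. Write $d_j$ for the line $A_{j-1}A_{j+1}$. Then $B=T(A)$ is the convex $n$-gon with vertices $B_j=d_j\cap d_{j+1}$. It lies in the interior of $A$, and, as in Figure~\ref{figT},
\begin{equation}\label{eqLine}
d_j \text{ contains the four points } A_{j-1},\ B_{j-1},\ B_j,\ A_{j+1} \text{ in this order.}
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.1]
\fill[black!10] (0,1)--(2,0)--(1,1)--cycle;
\fill[black!35] (0,1)--(0.3333,1.6667)--(1,1)--cycle;
\fill[black!20] (0.3333,1.6667)--(1,1)--(2.5,1)--cycle;
\draw[thick] (2,0)--(3,1)--(3,2)--(2,3)--(1,3)--(0,2)--(0,1)--cycle;
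\draw[dashed] (2,0)--(3,2)--(1,3)--(0,1)--(3,1)--(2,3)--(0,2)--cycle;
\draw[thick] (1,1)--(2.5,1)--(2.75,1.5)--(2.3333,2.3333)--(1.5,2.75)
  --(0.6667,2.3333)--(0.3333,1.6667)--cycle;
\node[above] at (1,3) {$A_{j-2}$};
\node[left] at (0,2) {$A_{j-1}$};
\node[left] at (0,1) {$A_j$};
\node[below] at (2,0) {$A_{j+1}$};
\node[right] at (3,1) {$A_{j+2}$};
\node at (0.68,1.74) {$B_{j-1}$};
\node at (0.93,0.84) {$B_j$};
\node at (2.17,0.85) {$B_{j+1}$};
\end{tikzpicture}
\caption{A polygon $A$, its image $B=T(A)$, and the three triangles used in the proof.}
\label{figT}
\end{figure}

Schwartz \cite[Theorem 3.1]{S} proved that the nested convex hulls $\conv(T^k(A))$ shrink exponentially fast to a single point $P=(X,Y)$. Glick \cite[Theorem 1.1]{G} discovered that $P$ depends algebraically on $A$. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[Glick]\label{thmMain}
Let $A$ be a convex $n$-gon with vertices $A_j=(x_j,y_j)$ and limit point $(X,Y)$, and put $K=\mathbb{Q}(x_1,y_1,\ldots,x_n,y_n)$. Then $X$ and $Y$ belong to a common extension of $K$ of degree at most $3$.
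\end{thm}

The point is found as follows. Identify each point $(x,y)$ of the plane with the vector $[x\ y\ 1]^T\in\mathbb{R}^3$. Let $h_j$ be the linear form on $\mathbb{R}^3$ that vanishes on the side $A_jA_{j+1}$ and equals $1$ at $B_j$, and define a linear map $M_A:\mathbb{R}^3\to\mathbb{R}^3$ by
\begin{equation}\label{eqM}
M_A(v)=\sum_{j=1}^n h_j(v)\,B_j.
\end{equation}

\begin{prop}\label{propEigen}
The limit point $P$ spans an eigenspace of $M_A$.
\end{prop}

\begin{ex}
For the heptagon $(2,0)$, $(3,1)$, $(3,2)$, $(2,3)$, $(1,3)$, $(0,2)$, $(0,1)$ of \cite[Example 1.3]{G} we have $B_1=(\frac52,1)$, $h_1=-2x+2y+4z$, and so on. The seven terms add up to
\begin{displaymath}
M_A=\begin{bmatrix} -19 & -8 & 98\\ -2 & -21 & 102\\ -2 & -6 & 47\end{bmatrix}.
\end{displaymath}
The largest eigenvalue is about $32.76$, and its eigenvector gives $P\approx(1.609,1.838)$.
\end{ex}

Proposition \ref{propEigen} comes from two properties of $M_A$.
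\begin{itemize}
\item (Proposition \ref{propInto}) As a projective map, $M_A$ sends $\conv(A)$ into $\conv(T(A))$.
\item (Theorem \ref{thmConserve}) $M_{T(A)}=M_A$.
\end{itemize}

The plan of exhibiting $P$ as an eigenvector of a conserved operator is Glick's. So, up to normalization, is the operator: we will see that $M_A=2L_A-nI$, where $L_A$ is the map of \cite{G}. Our contribution is the expression \eqref{eqM} and the proofs of the two properties, which we now compare with earlier work.

The first property can be read off from \eqref{eqM}. The corresponding step in \cite{G} rearranges the formula for $L_A$ to show that $\conv(A)$ is sent into itself, and then uses strict positivity on the boundary to exclude a larger eigenspace. Izosimov \cite[Proposition 3.1]{I} added an argument with M\"obius transformations to show that $P$ is the only fixed point in $\conv(A)$. Since $M_A$ lands in the \emph{next} polygon of the orbit, neither argument is needed here.

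The second property is the heart of the matter. Glick proves it by factoring $T$ into two projective dualities and computing the effect of each on $L_A$, with a different formula for $L_A$ in each case. Aboud and Izosimov \cite{AI} explain it by identifying $L_A$ with an infinitesimal monodromy, an approach that Stiegler \cite{St} extends to other polygon dynamics. That route passes through twisted polygons, coordinates on their moduli space, and the scaling symmetry. Here the property follows from writing a vector in two bases and subtracting. The expansion in one of them, three consecutive vertices, already occurs in \cite[Section 3]{G}. The new step is to compare it with a basis that mixes vertices of $A$ and of $T(A)$.

Sections \ref{secBasic}--\ref{secMain} prove Theorem \ref{thmMain}, whose statement takes the existence of $P$ for granted. Section \ref{secExp} shows that existence follows from the same identities, so that even Schwartz's theorem need not be quoted.

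\section{Basic properties of $M_A$}\label{secBasic}
Write $g_A(Q)$ for the point of the plane obtained by dividing $M_A(Q)$ by its third coordinate.

\begin{prop}\label{propInto}
The map $g_A$ is defined on $\conv(A)$ and sends it into $\conv(T(A))$.
\end{prop}

\begin{proof}
Let $Q\in\conv(A)$. As $B_j$ is interior to $A$, we have $h_j(Q)\geq0$, with equality only if $Q$ is on the side $A_jA_{j+1}$. So the weights $h_j(Q)$ are nonnegative and not all zero, and $g_A(Q)$ is the corresponding weighted average of the $B_j$.
\end{proof}

For a line $\ell$ and a point $Q\notin\ell$, define a linear map $[Q,\ell]$ of $\mathbb{R}^3$ by
\begin{displaymath}
[Q,\ell](v)=f(v)\,Q,
\end{displaymath}
where $f$ is the linear form that vanishes on $\ell$ and equals $1$ at $Q$. Every triangle $QRS$ satisfies
\begin{equation}\label{eqTriangle}
[Q,RS]+[R,SQ]+[S,QR]=I,
\end{equation}
because the two sides agree on the basis $Q,R,S$. This is just the expansion of a point in barycentric coordinates. With this notation $M_A=\sum_j[B_j,A_jA_{j+1}]$. We also put
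\begin{displaymath}
E_A=\sum_{j=1}^n[A_j,d_j]=\sum_{j=1}^n[A_j,A_{j-1}A_{j+1}].
\end{displaymath}

\begin{prop}\label{propME}
$M_A=nI-2E_A$.
\end{prop}

\begin{proof}
By \eqref{eqLine}, the identity \eqref{eqTriangle} for the triangle $B_jA_jA_{j+1}$ reads
\begin{equation}\label{eqFirst}
[B_j,A_jA_{j+1}]+[A_j,d_j]+[A_{j+1},d_{j+1}]=I.
\end{equation}
Sum over $j$.
\end{proof}

Glick's operator is by definition $L_A=nI-E_A$, which accounts for the relation $M_A=2L_A-nI$ mentioned above.

\section{Invariance under the pentagram map}\label{secConserve}

\begin{thm}\label{thmConserve}
For every convex polygon $A$ we have $E_{T(A)}=E_A$ and $M_{T(A)}=M_A$.
\end{thm}

\begin{proof}
The triangles $A_jB_{j-1}B_j$ and $B_jB_{j-1}B_{j+1}$ are nondegenerate, since $A_j\notin d_j$ and $B$ is convex. By \eqref{eqLine}, their identities \eqref{eqTriangle} read
\begin{align*}
[A_j,d_j]+[B_{j-1},d_{j+1}]+[B_j,d_{j-1}]&=I,\\
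[B_j,B_{j-1}B_{j+1}]+[B_{j-1},d_{j+1}]+[B_{j+1},d_j]&=I.
\end{align*}
The second terms are equal, and the third terms differ by a shift of the index. Summing over $j$ therefore gives $E_A=E_B$. Now apply Proposition \ref{propME}.
\end{proof}

\section{Proof of the main theorem}\label{secMain}
Let $C_k=\conv(T^k(A))$, so that $\bigcap_k C_k=\{P\}$.

\begin{proof}[Proof of Proposition \ref{propEigen}]
By Theorem \ref{thmConserve}, and Proposition \ref{propInto} applied to $T^k(A)$,
\begin{displaymath}
g_A(C_k)\subseteq C_{k+1}\quad\text{for all } k\geq0.
\end{displaymath}
Hence $g_A(P)$ lies in every $C_k$, so $g_A(P)=P$. That is, $M_A(P)=\lambda P$ for some $\lambda\in\mathbb{R}$. Moreover, any fixed point of $g_A$ in $C_0$ lies in every $C_k$ by induction, and so equals $P$.

If the $\lambda$-eigenspace had dimension two or more, it would contain a line of the plane through $P$. As $P$ is interior to $C_0$, this line would give further fixed points in $C_0$, which is impossible.
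\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The points $B_j$ and the forms $h_j$ are defined over $K$, so the $3\times3$ matrix $M_A$ has entries in $K$. Its eigenvalue $\lambda$ thus satisfies $[K(\lambda):K]\leq3$. By Proposition \ref{propEigen}, the linear system $(M_A-\lambda I)[x\ y\ 1]^T=0$ has $(X,Y)$ as its only solution. Its coefficients lie in $K(\lambda)$, hence so do $X$ and $Y$.
\end{proof}

\section{Exponential convergence}\label{secExp}
Sections \ref{secBasic} and \ref{secConserve} make no use of the limit point, so we may use them to prove that it exists.

\begin{thm}[Schwartz]
For every convex polygon $A$, the sets $C_k=\conv(T^k(A))$ shrink exponentially fast to a point.
\end{thm}

\begin{proof}
The $C_k$ are compact and nested, so we can choose a point $P$ common to all of them. Let $r_k$ be the largest distance from $P$ to a vertex of $T^k(A)$. Define numbers $m_j$ by $[A_j,d_j](P)=-m_jA_j$, and let $\mu=\sum_j m_j$. The line $d_j$ separates $A_j$ from $C_1$, so $m_j\geq0$. Evaluating \eqref{eqFirst} at $P$ gives
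\begin{displaymath}
h_j(P)\,B_j=P+m_jA_j+m_{j+1}A_{j+1}.
\end{displaymath}
The third coordinate says that $h_j(P)=1+m_j+m_{j+1}$, and so
\begin{displaymath}
B_j-P=\frac{m_j(A_j-P)+m_{j+1}(A_{j+1}-P)}{1+m_j+m_{j+1}}.
\end{displaymath}
As $m_j+m_{j+1}\leq\mu$, it follows that $r_1\leq\frac{\mu}{1+\mu}r_0$. But $-\mu$ is the third coordinate of $E_A(P)$, which by Theorem \ref{thmConserve} does not change when $A$ is replaced by $T^k(A)$. The same estimate therefore holds at every step, and
\begin{displaymath}
r_k\leq\left(\frac{\mu}{1+\mu}\right)^k r_0
\end{displaymath}
for all $k\geq0$.
\end{proof}

\end{document}
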